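\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\mot}{\mathsf M}
\newcommand{\lt}{\otimes^{L}}
\newcommand{\diffdt}{\mathrm{Diff}^{\bullet}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

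\title{Riemann--Roch for functors between categories of $\cD$-modules
and the Morita invariance of Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hochschild homology of the dg category $\cC_X$ of coherent
$\cD$-modules on a complex variety $X$ is the Borel--Moore homology of
$X$. For $X$ smooth and projective, the Feigin--Losev--Shoikhet integral
formula computes the map induced on this homology by one functor, the
direct image to a point.

This note treats every dg functor $\cC_X\to\cC_Y$, for arbitrary
quasi-projective $X$ and $Y$. We prove that the induced map is the
realization of a morphism of motives, and hence a morphism of rational
mixed Hodge structures. In the smooth projective case it is given by a
Riemann--Roch formula.

It follows that varieties with equivalent derived categories of
$\cD$-modules have isomorphic mixed Hodge structures on compactly
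supported cohomology, degree by degree. If they are smooth and
projective, they have the same Hodge numbers, homological motive and
rational cohomology algebra. This proves, in every dimension, the
$\cD$-module counterpart of Kontsevich's conjecture on Hodge numbers.
\end{abstract}

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$, and let
$\cE$ be a holomorphic vector bundle on $X$. Write $\diffdt(\cE)$ for the
Dolbeault algebra of the sheaf of holomorphic differential operators on
$\cE$. Its completed Hochschild homology in degree $j$ is
$H^{2n-j}(X,\C)$. Feigin, Losev and Shoikhet [FLS] constructed an
$A_\infty$-morphism
\[
\diffdt(\cE)\longrightarrow\End(H^*(X,\cE))
\]
and conjectured that the resulting trace is $\int_X$. Ramadoss [Ra1]
showed that this trace is independent of $\cE$, and that its extensions
to cyclic homology vanish on $H^k(X,\C)$ for $k<2n$. The trace formula
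was proved in general in [EF] and [Ra2].

The target of this $A_\infty$-morphism is an algebra of differential
operators on a point. We replace the point by any variety, replace the
morphism by any functor, and determine what takes the place of the
integral.

A \emph{variety} will be a reduced quasi-projective scheme over $\C$. For
a variety $X$, let $\cC_X$ be the bounded derived dg category of coherent
algebraic right $\cD$-modules on $X$. For singular $X$ it is defined by
means of a closed embedding into a smooth variety. If $X$ is smooth and
affine, then $\cC_X=\Perf(\cD(X))$. If $X$ is smooth and projective, then
$\cC_X\simeq\Perf(\diffdt(\cE))$ for suitable $\cE$. The computations of
Wodzicki [Wod] and Brylinski [Bry] yield an isomorphism
\begin{equation}\label{hh}
\HH_j(\cC_X)\simeq H^{\BM}_j(X,\C),
\end{equation}
which we recall and normalize in Section 3.

A dg functor $\Phi:\cC_X\to\cC_Y$ therefore induces a linear map
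$\HH(\Phi)$ on Borel--Moore homology. The functor need not respect
functions, supports or the order of differential operators. Moreover,
Connes' operator vanishes on \eqref{hh}, so the filtration supplied by
cyclic homology is just the filtration by degree. The Hodge filtration of
$X$ is not part of this structure. Nevertheless $\HH(\Phi)$ always
preserves it.

\begin{thm}
Let $X$ and $Y$ be connected smooth projective varieties, let
$m=\dim Y$, and let $\Phi:\cC_X\to\cC_Y$ be any dg functor. Let
$e_\Phi\in K_0(Y\times X)$ be the class defined in Section 4.3, and write
\[
\ch(e_\Phi)\,\Td(Y)=\sum_p Z_p,\qquad Z_p\in CH^p(Y\times X)_\Q .
\]
Then $Z_p$ is homologically trivial for $p>m$, and $\HH(\Phi)$ is the
action of the correspondence $Z_m$.
\end{thm}

For the direct image to a point, $e_\Phi=[\cO_X]$ and $Z_0$ acts as
$\int_X$. The two assertions are then the projective case of the integral
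formula and of the vanishing statement of [Ra1]. For the tensor product
with a flat bundle $V$, one has $\sum Z_p=\Delta_*\ch(V)$, and the first
assertion is the vanishing of the rational Chern classes of $V$.

Our main result requires neither smoothness nor compactness. Let
$\mot^c(X)$ be Voevodsky's motive with compact support, with rational
coefficients. Its Betti homology is $H_*^{\BM}(X,\Q)$.

\begin{thm}
Let $X$ and $Y$ be any varieties and let $\Phi:\cC_X\to\cC_Y$ be any dg
functor. Then $\HH(\Phi)$ is the complexified Betti realization of a
morphism $\mot^c(X)\to\mot^c(Y)$. In particular, for every $j$ it comes
from a morphism of mixed Hodge structures
\[
H_j^{\BM}(X,\Q)\longrightarrow H_j^{\BM}(Y,\Q).
\]
\end{thm}

For equivalences one also obtains the cup product.

\begin{thm}
Suppose that the dg categories $\cC_X$ and $\cC_Y$ are equivalent.
\begin{enumerate}
\item[(i)] For every $j$, the mixed Hodge structures $H^j_c(X,\Q)$ and
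$H^j_c(Y,\Q)$ are isomorphic.
\item[(ii)] If $X$ and $Y$ are smooth and connected, there is an
isomorphism of graded algebras $H^*(X,\Q)\simeq H^*(Y,\Q)$ which is an
isomorphism of mixed Hodge structures in each degree.
\item[(iii)] If they are also projective, this isomorphism and its
inverse are induced by algebraic correspondences. Thus $X$ and $Y$ have
the same Hodge numbers, isomorphic rational homological motives as
algebra objects, and isomorphic Sullivan minimal models.
\end{enumerate}
\end{thm}

\begin{cor}
Let $X$ and $Y$ be smooth connected affine varieties. If the
$\C$-algebras $\cD(X)$ and $\cD(Y)$ are isomorphic, Morita equivalent or
derived Morita equivalent, then $H^*(X,\Q)\simeq H^*(Y,\Q)$ as graded
algebras with mixed Hodge structure.
\end{cor}

For example, fix $k$ and let $C$ range over elliptic curves. The
varieties $(C\setminus\{0\})\times\mathbb A^k$ are diffeomorphic, so
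their rings of differential operators have isomorphic Hochschild and
cyclic homology. By Corollary 1, two of these rings can be derived Morita
equivalent only if the curves are isogenous. On the other hand, one
cannot conclude in Theorem 3 that $X\simeq Y$. The Fourier transform
identifies the categories of the total spaces of a vector bundle and its
dual, and the Radon transform does the same for their projectivizations.

The question of how much of $X$ is retained by $\cC_X$ goes back, as far
as we know, to Orlov. Abelian varieties were treated by Arinkin and
Favero (see [Fav]), and [BW] surveys the case of curves. For coherent
sheaves in place of $\cD$-modules, the invariance of Hodge numbers is a
conjecture attributed to Kontsevich, and that of motives is a conjecture
of Orlov [Or1]. The former is known in dimension at most four, by work of
Popa--Schnell, Abuaf and Antieau. It is also known for $h^{1,0}$ and
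$h^{2,0}$, and for holomorphic symplectic varieties; see [PS], [Ab] and
the references in [Ab]. Both conjectures are open in general, and this
note does not settle them. Theorem 3 proves the $\cD$-module counterpart
of the first, and of the second modulo homological equivalence.

Finally, [FLS] leave open the computation of the algebraic, uncompleted
Hochschild homology of $\diffdt(\cE)$. For projective $X$ we can say
exactly when it agrees with the completed one.

\begin{thm}
Let $X$ be smooth, connected and projective of dimension $n$, and let
$\vartheta_j:\HH_j(\diffdt(\cE))\to H^{2n-j}(X,\C)$ be the completion
map. The following are equivalent:
\begin{enumerate}
\item[(a)] $\vartheta_j$ is bijective for every $j$;
\item[(b)] $\vartheta_{2n}\neq0$;
\item[(c)] $\cE\otimes_{\cO}\cD$ generates $\cC_X$.
\end{enumerate}
They hold for $\cE=\cO\oplus L\oplus\dots\oplus L^n$ with $L$ very ample.
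\end{thm}

\subsection{Outline of this note}

The proof compares two descriptions of the map that $\Phi$ induces on
periodic cyclic homology. Algebraic $K$-theory does not distinguish $\cD$
from $\cO$, and it shows that this map is motivic up to Tate twists.
Hochschild homology does distinguish them. It shows that the map is
triangular with respect to degree, with diagonal part $\HH(\Phi)$, and
this removes the twists.

Section 2 collects the general facts that we use. Section 3 recalls
\eqref{hh} and shows that induction from $\cO$-modules to $\cD$-modules
acts as multiplication by the Todd class. The results of these two
sections are known in substance. In particular, Proposition 2 is a form
of the theorem of Bressler, Nest and Tsygan [BNT]. We deduce it from a
vanishing of the kind found in [Ra1].

Section 4 proves Theorems 1 and 2. We apply $\Phi$ to the family of
$\delta$-modules of $X$, extended to a projective base by doubling a
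compactification. Section 5 treats cup products and proves Theorems 3 and
4. Passing from a triangular correspondence to its diagonal part is a
device used in [Or1] and [Ab]. Recovering cup products from the action of
Hochschild cohomology also occurs in [Ab], in the symplectic setting.
Theorem 4 is modelled on Abouzaid's generation criterion [Abz].

\section{Basic results about cyclic homology and Chern characters}

\emph{Conventions.} Dg categories are small, $\C$-linear,
pretriangulated and idempotent complete. Functors and tensor products are
taken in the derived sense. Hochschild and cyclic homology are indexed
homologically. Singular cohomology refers to the analytic topology, and
has complex coefficients unless others are shown.

\subsection{Mixed complexes}

Let $C(\cA)$ be the Hochschild complex of a dg category $\cA$, with its
differentials $b$ and $B$. It defines $\HH_j(\cA)$, $\HC_j(\cA)$ and the
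$\mathbb Z/2$-graded space $\HP(\cA)$. There are natural maps
\[
I:\HH_j\to\HC_j,\qquad S:\HC_j\to\HC_{j-2},\qquad
\pi_j:\HP_j\to\HC_j .
\]
If $\HH_j$ vanishes for large $j$, then $\pi_j$ is bijective for large
$j$. There is a K\"unneth isomorphism
$C(\cA\otimes\cB)\simeq C(\cA)\otimes C(\cB)$ in the derived category of
mixed complexes.

Let $K$ denote nonconnective $K$-theory, and put
\[
\KH(\cA)=\operatorname{hocolim}_k K(\cA\otimes\Perf(\Delta^k)),
\]
where $\Delta^k\simeq\mathbb A^k$ is the algebraic simplex. The functors
$C$, $K$ and $\KH$ carry exact sequences of dg categories to exact
triangles; for $C$ this is Keller's theorem [Ke1]. Tensoring with a dg
category preserves exact sequences. There is a natural Chern character
$\ch:K\to\HP$. It extends naturally to $\KH$ on those $\cA$ for which
$\HP(\cA)\simeq\HP(\cA\otimes\Perf(\Delta^k))$ for all $k$.

\begin{lem}
Suppose that $C(\cA)\simeq H$ and $C(\cA')\simeq H'$, where $H$ and $H'$
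are finite-dimensional graded spaces with $b=B=0$. Identify $\HP(\cA)$
with $H$ and $\HP(\cA')$ with $H'$.
\begin{enumerate}
\item[(i)] For any functor $\Phi:\cA\to\cA'$, one has
$\HP(\Phi)=\sum_{r\ge0}\Phi_r$, where $\Phi_r(H_j)\subset H'_{j+2r}$ and
$\Phi_0=\HH(\Phi)$.
\item[(ii)] For any $\cB$, the exterior product
$\HP(\cA)\otimes\HP(\cB)\to\HP(\cA\otimes\cB)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\HC_j(\cA)=H_j\oplus H_{j-2}\oplus\cdots$, and $\pi_j$ is the
projection. So $\ker\pi_{j-2}=H_j\oplus H_{j+2}\oplus\cdots$. The map
$\pi_j$ identifies $\ker\pi_{j-2}/\ker\pi_j$ with the image of the
injective map $I$. Part (i) follows from the naturality of $\pi_j$ and
$I$. Part (ii) holds because $C(\cA\otimes\cB)\simeq H\otimes C(\cB)$ is
a finite sum of shifts of $C(\cB)$.
\end{proof}

\subsection{Perfect complexes on schemes}

Let $V$ be a quasi-projective scheme and $W\subset V$ a closed subset.
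Write $\Perf_W(V)$ for the perfect complexes supported on $W$. We have
$\Perf_W(V)\otimes\Perf(T)\simeq\Perf_{W\times T}(V\times T)$ for every
quasi-projective $T$.

\medskip
\emph{Fact 1} ([FT], [Wei], [Ke2]). There is an isomorphism of
$\mathbb Z/2$-graded spaces
\[
\HP(\Perf_W(V))\simeq H^*_W(V),
\]
compatible with pull-backs and products. For smooth $V$ it is induced by
the Hochschild--Kostant--Rosenberg map. We rescale it by $t^k$ on $H^k$,
with a fixed constant $t$ that absorbs the powers of $2\pi i$, so that
vector bundles have their usual Chern character.

\medskip
\emph{Definition 1.} A class in $H^{\mathrm{even}}_W(V)$ is
\emph{motivic} if, for each $p$, its component of degree $2p$ is the
Betti realization of an element of
\[
\Hom\bigl(\mot(V)/\mot(V\setminus W),\ \Q(p)[2p]\bigr).
\]
Here $\mot$ denotes the motive in Voevodsky's category with rational
coefficients [Voe]. Products and pull-backs of motivic classes are
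motivic. For the Betti, Hodge and $\ell$-adic realizations, see [Hub].

\medskip
\emph{Fact 2.} The map $\ch:\KH_0(\Perf_W(V))\to H_W^{\mathrm{even}}(V)$
is the usual Chern character with supports, that is, the realization of
the motivic Chern character. In particular, its values are motivic. If
$M$ is smooth and $\theta_\Delta$ is the Thom class of its diagonal, then
\begin{equation}\label{diag}
\Td(M)\,\ch(\cO_\Delta)=\theta_\Delta
\qquad\text{in }H^*_\Delta(M\times M).
\end{equation}

We recall why the case of vector bundles, for which see [Wei], implies
the general comparison. The theories $\KH$, $\HP$ and motivic cohomology
are homotopy invariant and satisfy cdh descent ([Hae], [CHSW], [Voe]). A
natural map between their zeroth spaces is thus determined on smooth
schemes. There $K$-theory is represented by $\mathbb Z\times BGL$ [MV],
and a map to singular cohomology is determined up to homotopy by its
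values on Grassmannians [Rio]. Formula \eqref{diag} is the Riemann--Roch
theorem for the diagonal embedding.

\medskip
\emph{Fact 3.} If $M$ is smooth, connected and projective, the functor
$R\Gamma:\Perf(M)\to\Perf(\C)$ induces on $\HP$ the functional
$a\mapsto\int_M a\,\Td(M)$.

Indeed, by Poincar\'e duality the functional is $a\mapsto\int_M a\,s$ for
some class $s$. By Fact 1 and \eqref{diag}, the functor with kernel
$\cO_\Delta$ then acts as multiplication by $s\Td(M)^{-1}$. Since this
functor is the identity, $s=\Td(M)$.

\section{The cyclic homology of $\cC_X$ and the homology of $X$}

\subsection{Preliminaries}

Fix a closed embedding of $X$ into a smooth connected variety $M$ of
dimension $d$. If $X$ is smooth and connected, take $M=X$. Fix also a
smooth projective compactification $\bar M$ of $M$. We identify
$H_j^{\BM}(X)$ with $H_X^{2d-j}(M)$ by Poincar\'e--Alexander duality,
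that is, by slant product with $\theta_\Delta$.

Put $\cP_X=\Perf_X(M)$. The category $\cC_X$ consists of the bounded
complexes of right $\cD_M$-modules with coherent cohomology supported on
$X$. By Kashiwara's theorem it does not depend on $M$. Induction gives a
functor
\[
\iota:\cP_X\to\cC_X,\qquad F\mapsto F\otimes_{\cO}\cD .
\]
Its right adjoint on quasi-coherent complexes is the forgetful functor,
which is conservative and preserves sums. Hence the objects $\iota F$
compactly generate the quasi-coherent $\cD$-complexes supported on $X$.
By the localization theorem [Nee], the sequence
\[
\cC_X\longrightarrow\cC_M\longrightarrow\cC_{M\setminus X}
\]
is exact, as is the corresponding sequence for $\cP$. The first term is
unchanged when $M$ is replaced by a neighbourhood of $X$. So $C$, $K$ and
$\KH$, evaluated on $\cC_U$ or $\cP_U$, have the Mayer--Vietoris property
for Zariski open sets $U\subset M$. They are computed by the \v Cech
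construction on a finite affine cover. This remains true after tensoring
with a fixed dg category.

\subsection{Hochschild homology}

Let $\widehat C(\cD)$ be the completed Hochschild complex on $M^{\an}$,
as in [Ra1]. Its term of degree $k$ is the sheaf of germs, along the
diagonal, of holomorphic differential operators on $M^{k+1}$. Define
$\widehat C(\cO)$ in the same way with holomorphic functions. Both are
mixed complexes of sheaves.

\medskip
\emph{Fact 4} ([Bry], [Wod]; see also [BNT], [Ra3]). The complex
$\widehat C(\cD)$ has a single homology sheaf, namely $\C_M$ in degree
$2d$. For an affine Zariski open set $U$, the natural map
$C(\cD(U))\to R\Gamma(U^{\an},\widehat C(\cD))$ is a quasi-isomorphism;
it is Grothendieck's comparison map for de Rham cohomology. The
Hochschild--Kostant--Rosenberg map is a quasi-isomorphism of mixed
complexes $\widehat C(\cO)\to(\Omega^\bullet,0,d_{\mathrm{dR}})$.

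\begin{prop}
The mixed complex $C(\cC_X)$ is quasi-isomorphic to $H_*^{\BM}(X)$ with
$b=B=0$.
\end{prop}

\begin{proof}
For affine $U$ we have $\cC_U=\Perf(\cD(U))$, and the maps in Fact 4 are
compatible with restriction. Mayer--Vietoris and localization give
\[
C(\cC_X)\simeq R\Gamma_X(M^{\an},\widehat C(\cD)).
\]
Consider the subcomplex of $\widehat C(\cD)$ formed by the cycles in
degree $2d$ and all terms of higher degree. It is stable under $B$,
because $B$ raises the degree. Its inclusion in $\widehat C(\cD)$ and its
projection onto $\C_M[2d]$ are quasi-isomorphisms of mixed complexes,
where $B=0$ on $\C_M[2d]$. Apply $R\Gamma_X$.
\end{proof}

\subsection{Induction and the Todd class}

\begin{prop}
The isomorphism of Proposition 1 can be rescaled by a nonzero constant in
each degree so that the resulting isomorphism
$\tau_X:\HP(\cC_X)\to H_X^*(M)$ satisfies
\[
\tau_X\bigl(\HP(\iota)\,a\bigr)=\Td(M)\cup a
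\qquad\text{for all }a\in\HP(\cP_X)=H_X^*(M).
\]
\end{prop}

\begin{proof}
\emph{Step 1: induction acts by a cup product.} On $\bar M^{\an}$, the
cyclic complexes of $\widehat C(\cO)$ and $\widehat C(\cD)$ are
quasi-isomorphic to
\[
\bigoplus_{i\ge0}\Omega^{\le i}[2i]
\qquad\text{and}\qquad
\bigoplus_{i\ge d}\C[2i]
\]
respectively. For $i\ge d$, the Poincar\'e lemma identifies the $i$th
summand on the left with $\C[2i]$. On both sides, $S$ maps the summand
with index $i+1$ identically to the summand with index $i$, for $i\ge d$.

The inclusion $\cO\subset\cD$ gives a morphism from the left side to the
right side in the derived category of sheaves, and this morphism commutes
with $S$. For $i,i'\ge d$ its components are classes
\[
u_{i,i'}\in\Hom(\C[2i],\C[2i'])=H^{2(i'-i)}(\bar M).
\]
They vanish for $i'<i$, and compatibility with $S$ gives
$u_{i+1,i'+1}=u_{i,i'}$. Put $u=\sum_{k\ge0}u_{d,d+k}$.

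Restrict to $M$ and take hypercohomology with supports in $X$, in a large
homological degree. The summands with $i<d$ do not contribute, and we
obtain the map $\HP(\cP_X)\to\HP(\cC_X)$. It is therefore cup product
with $u|_M$. This remains true, for a rescaled $u$, after the rescaling
of Fact 1 is applied to both sides. The same $u$ serves when $X$ and $M$
are both replaced by $\bar M$.

\emph{Step 2: determination of $u$.} Consider the direct image to a
point,
\[
\cC_{\bar M}\to\Perf(\C),\qquad
N\mapsto R\Gamma(\bar M,N\lt_{\cD}\cO).
\]
Its composite with $\iota$ is $R\Gamma$. The map $\pi_0$ is bijective for
$\Perf(\C)$, so the induced functional on $\HP_0(\cC_{\bar M})$ factors
through $\HC_0(\cC_{\bar M})=H^{2d}(\bar M)$. It is thus
$\kappa\int_{\bar M}$ for some constant $\kappa$. By Fact 3,
\[
\kappa\int_{\bar M}u\,a=\int_{\bar M}\Td(\bar M)\,a
\qquad\text{for all }a\in H^{\mathrm{even}}(\bar M).
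\]
Poincar\'e duality gives $\kappa u=\Td(\bar M)$. In particular
$\kappa\neq0$, and we multiply the identification by $\kappa$.
\end{proof}

From now on \eqref{hh} has this normalization. Lemma 1 applies to every
functor between categories of the form $\cC_X$.

\section{Families of $\cD$-modules and motivic classes}

In this section $X\subset M$ and $Y\subset M'$ are as in Section 3.1,
with $d=\dim M$ and $d'=\dim M'$.

\subsection{The Chern character of a family}

Let $T$ be a quasi-projective scheme. We regard an object of
$\cC_Y\otimes\Perf(T)$ as a family of $\cD$-modules on $Y$ with base $T$.
We shall need singular bases, which is the reason for using $\KH$.

\begin{lem}
Induction gives an equivalence
\[
\KH(\cP_Y\otimes\Perf(T))\simeq\KH(\cC_Y\otimes\Perf(T)).
\]
If $T$ is smooth, the same holds with $K$ in place of $\KH$.
\end{lem}

\begin{proof}
By Section 3.1 we may assume that $Y=M'$ is smooth and affine.

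Suppose first that $T$ is smooth. By Zariski descent we may take it to be
affine. Filter the ring $\cD(Y)\otimes\cO(T)$ by order. Its part of order
zero is $\cO(Y\times T)$. Its associated graded ring is
$\cO(T^*Y\times T)$, which is regular, noetherian and flat over
$\cO(Y\times T)$. Quillen's theorem on filtered rings
[Qui, \S6, Theorem 7] shows that
$\cO(Y\times T)\to\cD(Y)\otimes\cO(T)$ is an isomorphism on $K_i$ for
$i\ge0$. Both rings are regular noetherian, so their negative $K$-groups
vanish. This proves the statement for $K$. Applying it to the schemes
$T\times\Delta^k$ proves the statement for $\KH$ when $T$ is smooth.

For general $T$ we use two results of Land and Tamme [LT]. First, $\KH$
is \emph{truncating}: it takes the same value on a connective dg algebra
and on its zeroth homology. Second, every truncating localizing invariant
satisfies cdh descent. For an ordinary $\C$-algebra $R$, the invariant
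$\KH(\Perf(R)\otimes-)$ is again truncating. Hence both sides of the
lemma satisfy cdh descent as functors of $T$. They agree on smooth
schemes, so they agree on all $T$ by resolution of singularities and
induction on the dimension.
\end{proof}

By Lemma 1(ii), Fact 1 and Proposition 2, we have an isomorphism
\begin{equation}\label{kun}
\HP(\cC_Y\otimes\Perf(T))
\xrightarrow{\ \tau_Y\otimes1\ }
H^*_Y(M')\otimes H^*(T)=H^*_{Y\times T}(M'\times T).
\end{equation}
For a family $N$, let $\gamma(N)$ be the image of $\ch(N)$ under
\eqref{kun}.

\begin{prop}
The class $\gamma(N)$ is motivic for every
$N\in\cC_Y\otimes\Perf(T)$. More precisely,
\[
\gamma(N)=\Td(M')\,\ch(e),
\]
where $e\in\KH_0(\Perf_{Y\times T}(M'\times T))$ corresponds to the class
of $N$ under Lemma 2.
\end{prop}

\begin{proof}
By \eqref{kun} and Fact 1, the periodic cyclic homology of either
category in Lemma 2 is unchanged when $T$ is replaced by
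$T\times\Delta^k$. So the Chern character extends to $\KH$ on both,
compatibly with $\iota\otimes1$. This gives
$\ch(N)=(\HP(\iota)\otimes1)\ch(e)$, and the formula follows from
Proposition 2. Its right side is motivic by Fact 2.
\end{proof}

\subsection{The family of $\delta$-modules}

Let $\bar X$ be the closure of $X$ in $\bar M$, and put
$\partial=\bar X\setminus X$. Let $T$ be the union of two copies of
$\bar X$ glued along $\partial$:
\[
T=\operatorname{Spec}_{\bar X}
\bigl(\cO_{\bar X}\times_{\cO_\partial}\cO_{\bar X}\bigr).
\]
This scheme is finite over $\bar X$, and hence projective. Regard $X$ as
the open subset of $T$ that lies in the first copy. When $X$ is
projective we simply take $T=X$. Let $\rho:H_*(T)\to H_*^{\BM}(X)$ be
restriction to the open subset $X$.

\begin{lem}
\begin{enumerate}
\item[(i)] The morphism $\mot(T)=\mot^c(T)\to\mot^c(X)$, whose
realization is $\rho$, has a section.
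\item[(ii)] There is a family $\delta\in\cC_X\otimes\Perf(T)$ such that
slant product with $\gamma(\delta)$ is the map $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is trivial if $T=X$. Otherwise the complement of $X$ in $T$ is
the second copy of $\bar X$, which is a retract of $T$ by the folding
map. So the localization triangle
$\mot(\bar X)\to\mot(T)\to\mot^c(X)$ splits.

For (ii), let $\Gamma\subset M\times X$ be the graph of the inclusion
$X\subset M$. We claim that $\Gamma$ is closed in $M\times T$. Indeed,
consider the preimage of the diagonal under
$M\times T\to\bar M\times\bar M$. Since $\partial$ does not meet $M$,
this closed set is a disjoint union of graphs, one for each copy of $X$
in $T$.

The projection $M\times X\to X$ is smooth and $\Gamma$ is a section of
it. So $\cO_\Gamma$ is perfect, and on $M\times X$ it is the derived
pull-back of $\cO_\Delta$. It defines an object of
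$\Perf_{X\times T}(M\times T)=\cP_X\otimes\Perf(T)$. Put
\[
\delta=(\iota\otimes1)\,\cO_\Gamma .
\]
By Proposition 3 and \eqref{diag}, $\gamma(\delta)$ is the image of the
pull-back of $\theta_\Delta$ under
\[
H^{2d}_\Gamma(M\times X)=H^{2d}_\Gamma(M\times T)
\to H^*_X(M)\otimes H_c^*(X)\to H^*_X(M)\otimes H^*(T).
\]
Slant product with the class in $H^*_X(M)\otimes H_c^*(X)$ is the duality
isomorphism of Section 3.1. The map $H^*_c(X)\to H^*(T)$ is the transpose
of $\rho$. This proves (ii).
\end{proof}

\subsection{Proofs of Theorems 1 and 2}

Let $\Phi:\cC_X\to\cC_Y$ be a functor, and put
$N=(\Phi\otimes1)\,\delta$. Naturality of the Chern character and of the
exterior product gives $\gamma(N)=(\HP(\Phi)\otimes1)\,\gamma(\delta)$.
By Lemma 3(ii), slant product with $\gamma(N)$ is therefore
$\HP(\Phi)\circ\rho$.

Let $\gamma_p$ be the component of $\gamma(N)$ of degree $2p$. Slant
product with $\gamma_p$ maps $H_j(T)$ to
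\[
H_Y^{2p-j}(M')=H^{\BM}_{j+2(d'-p)}(Y).
\]
Comparing with Lemma 1(i), we obtain
\begin{equation}\label{key}
\gamma_p=0\ \text{ for }p>d',
\qquad\text{and}\qquad
\gamma_{d'}\text{ acts as }\HH(\Phi)\circ\rho .
\end{equation}

\begin{proof}[Proof of Theorem 1]
Here $T=X=M$ and $Y=M'$, so $d'=m$. By Lemma 2 there is a unique class
$e_\Phi\in K_0(Y\times X)$ with
\[
(\iota\otimes1)\,e_\Phi=\bigl[(\Phi\iota\otimes1)\,\cO_\Delta\bigr].
\]
This is the class in the statement. By Proposition 3, $\gamma_p$ is the
cohomology class of $Z_p$. Now apply \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Put $\mot_Y(M')=\mot(M')/\mot(M'\setminus Y)$. By Proposition 3,
$\gamma_{d'}$ is the realization of a morphism
\[
\mot_Y(M')\otimes\mot(T)\to\Q(d')[2d'].
\]
Duality and localization for motives [Voe, \S4] identify
$\mot_Y(M')^\vee(d')[2d']$ with $\mot^c(Y)$. We thus get a morphism
$f:\mot(T)\to\mot^c(Y)$ whose realization is slant product with
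$\gamma_{d'}$. By \eqref{key}, this realization is $\HH(\Phi)\circ\rho$.
Composing $f$ with the section of Lemma 3(i) gives a morphism
$\mot^c(X)\to\mot^c(Y)$ whose realization is $\HH(\Phi)$. The last
assertion follows by applying the Hodge realization.
\end{proof}

\section{The Hochschild cohomology of $\cC_X$ and the cup product}

\subsection{Duality and cap products}

Let $X$ be smooth and connected, of dimension $n$. Then \eqref{hh} reads
$\HH_j(\cC_X)=H^{2n-j}(X)$. For $L$ very ample, the bundle
$\cE_0=\cO\oplus L\oplus\dots\oplus L^n$ generates $\Perf(X)$ [Or2]. By
Section 3.1, $G=\iota\cE_0$ generates $\cC_X$. Hence
$\cC_X\simeq\Perf(A)$, where $A=R\!\End(G)$. The same holds if $\cE_0$ is
replaced by any bundle containing it as a direct summand.

\begin{prop}
\begin{enumerate}
\item[(i)] For every nonzero $c\in\HH_{2n}(A)$ and every dg $A$-bimodule
$N$, cap product with $c$ is an isomorphism
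$\HH^k(A,N)\to\HH_{2n-k}(A,N)$.
\item[(ii)] The operators on $\HH_*(\cC_X)=H^{2n-*}(X)$ given by cap
product with elements of $\HH^*(\cC_X)$ are exactly the cup products with
elements of $H^*(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cD^e$ be the sheaf of rings on $X\times X$ whose quasi-coherent
modules are the $\cD$-bimodules. The bimodule $G^\vee\boxtimes G$ is a
compact generator of their derived category, with endomorphism algebra
$A^e$. This category is therefore equivalent to the derived category of
$A$-bimodules, and the diagonal bimodule $\cD$ corresponds to $A$.

(i) After changing sides in one variable, $\cD$ is the direct image of
$\cO$ under the diagonal embedding. This is a self-dual holonomic module
on a variety of dimension $2n$. So $\cD$ is compact, and
\[
R\mathcal Hom_{\cD^e}(\cD,\cD^e)\simeq\cD[-2n].
\]
Hence $A$ is a perfect bimodule and $R\!\Hom_{A^e}(A,A^e)\simeq A[-2n]$.
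Such an isomorphism is an element of $\HH_{2n}(A)$, and cap product with
this element is an isomorphism for every $N$. This is Van den Bergh
duality. Since $\HH_{2n}(A)=H^0(X)$ is one-dimensional, every nonzero $c$
has the same property.

(ii) The equivalence carries $\lt_{A^e}$ to $R\Gamma(-\lt_{\cD^e}-)$, as
one checks on the generator. Thus
\[
\HH^*(A)=\Ext^*_{\cD^e}(\cD,\cD),\qquad
C(A)\simeq R\Gamma(X,\cD\lt_{\cD^e}\cD),
\]
and the cap product is the action on one tensor factor. The second
identification is compatible with restriction to open sets. On an affine
open set it is the one given by the bar resolution. Likewise
$\widehat C(\cD)$ is the bar model of the analytic tensor product. Up to
the normalizing constants, \eqref{hh} is therefore analytification
followed by the isomorphism
\[
\cD^{\an}\lt_{\cD^{e,\an}}\cD^{\an}\simeq\C_X[2n].
\]

An element $h\in\Ext^k_{\cD^e}(\cD,\cD)$ can be analytified. It then acts
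on this complex of sheaves by a morphism $\C_X\to\C_X[k]$. So $h$ acts on
$H^*(X)$ by cup product with a class $a_h\in H^k(X)$. Taking $N=A$ and
$c=1\in H^0(X)$ in (i), we see that $h\mapsto a_h$ is bijective.
\end{proof}

\subsection{Proof of Theorem 3}

\begin{proof}
Let $\Phi$ be an equivalence and put $\varphi=\HH(\Phi)$. This map is
bijective, and by Theorem 2 it is a morphism of rational mixed Hodge
structures. It is therefore an isomorphism of mixed Hodge structures.
Dualizing proves (i). The largest degree in which Borel--Moore homology
is nonzero is twice the dimension, so $X$ and $Y$ have the same dimension
$n$.

Suppose that $X$ and $Y$ are smooth and connected. Poincar\'e duality
gives $H^k(X,\Q)=H^{\BM}_{2n-k}(X,\Q)(-n)$, and similarly for $Y$. So
$\varphi$ is a graded isomorphism $H^*(X,\Q)\to H^*(Y,\Q)$ of mixed Hodge
structures. In particular $\varphi(1)=r$ for some $r\in\Q^\times$.

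An equivalence identifies Hochschild cohomology and its cap action. By
Proposition 4(ii), for each $a\in H^*(X)$ there is thus a class
$a'\in H^*(Y)$ with
\[
\varphi(a\cup b)=a'\cup\varphi(b)\qquad\text{for all }b\in H^*(X).
\]
Taking $b=1$ gives $a'=r^{-1}\varphi(a)$. Hence $r^{-1}\varphi$ is an
isomorphism of algebras, which proves (ii) and Corollary 1.

If $X$ and $Y$ are also projective, apply Theorem 1 to $\Phi$ and to its
inverse. It shows that $r^{-1}\varphi$ and $r\varphi^{-1}$ are algebraic
correspondences. The assertion about minimal models follows from (ii),
because smooth projective varieties are formal over $\Q$ ([DGMS], [Sul]).
\end{proof}

\subsection{Proof of Theorem 4}

\begin{proof}
By GAGA, applied to operators of each bounded order, $\diffdt(\cE)$ is a
model for $R\!\End(\iota\cE)$. Under \eqref{hh}, and up to normalization,
$\vartheta$ is the map induced by the inclusion of the subcategory
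generated by $\iota\cE$ into $\cC_X$. Indeed, on affine open sets both
maps are given by analytification and the Morita equivalence between
$\cD$ and the operators on $\cE$. Hence (c) implies (a), and (a) clearly
implies (b). We saw in Section 5.1 that (c) holds for $\cE_0$.

Assume (b). Put $A=\diffdt(\cE\oplus\cE_0)$, and let $\epsilon\in A$ be
the projector onto $\cE$. Then $A'=\epsilon A\epsilon$ is $\diffdt(\cE)$.
There is a Hochschild $2n$-cycle $c$ of $A'$ whose class in
$\HH_{2n}(A)$ is nonzero.

Let $P$ be a right dg $A$-module such that $P\epsilon$ is acyclic, and
put $N=\Hom_\C(P,P)$. Then $\epsilon N=\Hom_\C(P\epsilon,P)$ is acyclic.
For a Hochschild cochain $h$ of $A$ with values in $N$, the cap product
is given by
\[
h\cap(a_0\otimes\dots\otimes a_k)
=\sum_i\pm\,a_0\,h(a_1,\dots,a_i)\otimes a_{i+1}\otimes\dots\otimes a_k .
\]
So $h\cap c$ lies in the subcomplex
$\bigoplus_k\epsilon N\otimes(A')^{\otimes k}$. Filtering by $k$ shows
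that this subcomplex is acyclic. Cap product with $c$ is therefore zero
on $\HH^*(A,N)$. By Proposition 4(i),
\[
\Hom_{D(A)}(P,P)=\HH^0(A,N)=0,
\]
so $P$ is acyclic. Thus $\epsilon A$ is a compact generator of $D(A)$. By
[Nee] it generates $\Perf(A)\simeq\cC_X$, which is (c).
\end{proof}

\emph{Remark 1.} The conditions of Theorem 4 can fail. On a curve of
genus at least two, $H^0(X,\cD)=\C$. The normalized Hochschild complex of
a minimal model of $\diffdt(\cO)$ then has no terms of positive
homological degree.

\medskip
\emph{Remark 2.} The vanishing in Theorem 1 does not hold in Chow groups.
The tensor product with a non-torsion flat line bundle $L$ has
$Z_{m+1}=\Delta_*c_1(L)\neq0$. This is why our argument gives an
isomorphism of homological motives only. We do not know whether the
rational Chow motives in Theorem 3(iii) are always isomorphic.

\begin{thebibliography}{DGMS}
\small

\bibitem[Ab]{Ab} R. Abuaf, \emph{Derived invariance of holomorphic
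two-forms and homological motives of stably holomorphically symplectic
varieties}, arXiv:2611.11708.

\bibitem[Abz]{Abz} M. Abouzaid, \emph{A geometric criterion for
generating the Fukaya category}, Publ. Math. IH\'ES 112 (2010).

\bibitem[BW]{BW} Yu. Berest, G. Wilson, \emph{Differential isomorphism
and equivalence of algebraic varieties}, LMS Lecture Note Ser. 308
(2004).

\bibitem[BNT]{BNT} P. Bressler, R. Nest, B. Tsygan, \emph{Riemann--Roch
theorems via deformation quantization}, arXiv:alg-geom/9705014; I, II,
Adv. Math. 167 (2002).

\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{A differential complex for
Poisson manifolds}, J. Differential Geom. 28 (1988).

\bibitem[CHSW]{CHSW} G. Corti\~nas, C. Haesemeyer, M. Schlichting,
C. Weibel, \emph{Cyclic homology, cdh-cohomology and negative
$K$-theory}, Ann. of Math. 167 (2008).

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan,
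\emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29
(1975).

\bibitem[EF]{EF} M. Engeli, G. Felder, \emph{A Riemann--Roch--Hirzebruch
formula for traces of differential operators}, Ann. Sci. \'ENS 41 (2008).

\bibitem[Fav]{Fav} D. Favero, \emph{A study of the geometry of the
derived category}, thesis, University of Pennsylvania, 2009.

\bibitem[FLS]{FLS} B. Feigin, A. Losev, B. Shoikhet,
\emph{Riemann--Roch--Hirzebruch theorem and topological quantum
mechanics}, arXiv:math/0401400.

\bibitem[FT]{FT} B. Feigin, B. Tsygan, \emph{Additive $K$-theory and
crystalline cohomology}, Funct. Anal. Appl. 19 (1985).

\bibitem[Hae]{Hae} C. Haesemeyer, \emph{Descent properties of homotopy
$K$-theory}, Duke Math. J. 125 (2004).

\bibitem[Hub]{Hub} A. Huber, \emph{Realization of Voevodsky's motives},
J. Algebraic Geom. 9 (2000); corrigendum, ibid. 13 (2004).

\bibitem[Ke1]{Ke1} B. Keller, \emph{On the cyclic homology of exact
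categories}, J. Pure Appl. Algebra 136 (1999).

\bibitem[Ke2]{Ke2} B. Keller, \emph{On the cyclic homology of ringed
spaces and schemes}, Doc. Math. 3 (1998).

\bibitem[LT]{LT} M. Land, G. Tamme, \emph{On the $K$-theory of
pullbacks}, Ann. of Math. 190 (2019), \S3 and Appendix A.

\bibitem[MV]{MV} F. Morel, V. Voevodsky, \emph{$\mathbb A^1$-homotopy
theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem[Nee]{Nee} A. Neeman, \emph{The connection between the $K$-theory
localization theorem of Thomason, Trobaugh and Yao and the smashing
subcategories of Bousfield and Ravenel}, Ann. Sci. \'ENS 25 (1992).

\bibitem[Or1]{Or1} D. Orlov, \emph{Derived categories of coherent sheaves
and motives}, arXiv:math/0512620.

\bibitem[Or2]{Or2} D. Orlov, \emph{Remarks on generators and dimensions
of triangulated categories}, Mosc. Math. J. 9 (2009).

\bibitem[PS]{PS} M. Popa, C. Schnell, \emph{Derived invariance of the
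number of holomorphic 1-forms and vector fields}, arXiv:0912.4040.

\bibitem[Qui]{Qui} D. Quillen, \emph{Higher algebraic $K$-theory I},
Lecture Notes in Math. 341 (1973).

\bibitem[Ra1]{Ra1} A. C. Ramadoss, \emph{Some notes on the
Feigin--Losev--Shoikhet integral conjecture}, arXiv preprint, December
2006.

\bibitem[Ra2]{Ra2} A. C. Ramadoss, \emph{Integration over complex
manifolds via Hochschild homology}, J. Noncommut. Geom. 3 (2009).

\bibitem[Ra3]{Ra3} A. C. Ramadoss, \emph{A variant of the Mukai pairing
via deformation quantization}, arXiv:1103.5312.

\bibitem[Rio]{Rio} J. Riou, \emph{Algebraic $K$-theory,
$\mathbb A^1$-homotopy and Riemann--Roch theorems}, J. Topol. 3 (2010).

\bibitem[Sul]{Sul} D. Sullivan, \emph{Infinitesimal computations in
topology}, Publ. Math. IH\'ES 47 (1977).

\bibitem[Voe]{Voe} V. Voevodsky, \emph{Triangulated categories of motives
over a field}, Ann. of Math. Stud. 143 (2000).

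\bibitem[Wei]{Wei} C. Weibel, \emph{The Hodge filtration and cyclic
homology}, $K$-Theory 12 (1997).

\bibitem[Wod]{Wod} M. Wodzicki, \emph{Cyclic homology of differential
operators}, Duke Math. J. 54 (1987).

\end{thebibliography}

\end{document}
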